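\documentclass[11pt]{amsart}
\usepackage[left=1.4in, right=1.4in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rk}{Remark}[section]

\def\Diff{\mathrm{Diff}}
\def\SL{\mathrm{SL}}
\def\Osc{\mathrm{Osc}}
\def\id{\mathrm{id}}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\al{\alpha}
\def\G{\Gamma}
\def\cD{\mathcal D}

\title[Smooth rigidity of ABC actions]{A short proof of smooth rigidity for abelian-by-cyclic actions on $\T^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wilkinson and Xue proved that certain actions of abelian-by-cyclic groups on $\T^N$ containing an Anosov diffeomorphism are $C^{1,\nu}$ conjugate to affine actions, provided that the abelian subgroup has sufficiently many generic rotation vectors. We give a short proof of this theorem that uses only classical facts about Anosov diffeomorphisms. The proof shows that one rotation vector is enough, and that it only needs to have dense forward and backward orbits under the linear part of the Anosov element. The method is to conjugate a single element of the abelian subgroup by high powers of the Anosov element and pass to the limit along curves.
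\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{SIntro}

The basic example behind this paper consists of three maps of $\T^2=\R^2/\Z^2$: the automorphism $(x,y)\mapsto(2x+y,x+y)$ and the translations by $(a,0)$ and $(0,a)$. The automorphism normalizes the group generated by the two translations, so the three maps generate a solvable group. Wilkinson and Xue \cite{WX} asked when nonlinear diffeomorphisms that obey relations of this kind become affine after a change of coordinates. Their main theorem produces a differentiable change of coordinates when there are sufficiently many generic translations. Our purpose is to give a simpler proof of that theorem.

\subsection{The groups and their actions}
For $\bar B=(\bar b_{ij})\in\SL(N,\Z)$ and $K\geq1$, the abelian-by-cyclic (ABC) group $\G_{\bar B,K}$ has generators $g_0$ and $g_{i,k}$, where $1\le i\le N$ and $1\le k\le K$, and relations
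\begin{equation}\label{EqRel}
[g_{i,k},g_{j,\ell}]=1,\qquad g_0\,g_{i,k}\,g_0^{-1}=\prod_{j=1}^N g_{j,k}^{\bar b_{ji}}.
\end{equation}
An action of $\G_{\bar B,K}$ on $\T^N$ is \emph{affine} if $g_0$ acts by a matrix $\bar A\in\SL(N,\Z)$ and the $g_{i,k}$ act by translations.

Let $T$ be a homeomorphism of $\T^N$ homotopic to the identity, with lift $\tilde T$ to $\R^N$. Its \emph{rotation vector} for an invariant probability measure $\omega$ is $\int(\tilde Tx-x)\,d\omega$ mod $\Z^N$. Its \emph{oscillation} is
\[\Osc(T):=\mathrm{diam}\{\tilde Tx-x:\ x\in\R^N\}.\]
This is at most $\sqrt N$ times the coordinatewise oscillation used in \cite{WX}.

\begin{Def}
An action $p\mapsto T^p$ of $\Z^N$ by homeomorphisms homotopic to the identity has \emph{$c$-slow oscillation} if $\Osc(T^p)=O(\|p\|^c)$ as $\|p\|\to\infty$. It has \emph{sublinear oscillation} if $\Osc(T^p)=o(\|p\|)$.
\end{Def}

Let $\bar A$ be hyperbolic. Denote by $\lambda_\pm$ the smallest modulus greater than $1$ of an eigenvalue of $\bar A^{\pm1}$, and by $\beta_\pm$ the spectral radius of $\bar B^{\pm1}$. We use exponents $c\in[0,1)$ with
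\begin{equation}\label{Eqc}
\beta_+^{\,c}<\lambda_+,\qquad \beta_-^{\,c}<\lambda_-.
\end{equation}
This is the range in \cite[Remark 1.3]{WX}, and it always contains $c=0$. As in \cite{G1} and \cite[Section 4.2]{WX}, \emph{simple real spectrum} means that the eigenvalues are real and have distinct absolute values.

\subsection{Global rigidity}
Let $\cD\subset\T^N$ be the set of points whose forward and backward $\bar A$-orbits are both dense, and put
\[\mathcal R_{N,K}:=\{(\rho_1,\ldots,\rho_K)\in(\T^N)^K:\ \rho_k\in\cD\text{ for some }k\}.\]
Both sets have full Lebesgue measure, because $\bar A$ is ergodic. The following is the main theorem of \cite{WX} (Theorem 1.9 there), without the requirement that $K$ be large.

\begin{Thm}\label{ThmMain}
Every hyperbolic $\bar A\in\SL(N,\Z)$, $N>2$, with simple real spectrum has a $C^1$ neighborhood $\mathcal O$ with the following property. Let $\bar B\in\SL(N,\Z)$, $K\geq1$ and $r>1$, let $c$ satisfy \eqref{Eqc}, and let $\al\colon\G_{\bar B,K}\to\Diff^r(\T^N)$ be an action such that
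\begin{enumerate}
\item $\al(g_0)\in\mathcal O$;
\item $\al(g_{1,1}),\ldots,\al(g_{N,1})$ generate an action with $c$-slow oscillation, and their rotation vectors generate a dense subgroup of $\T^N$;
\item the rotation vectors $\rho_{i,k}$ of the maps $\al(g_{i,k})$ satisfy $(\rho_{i(1),1},\ldots,\rho_{i(K),K})\in\mathcal R_{N,K}$ for some choice of indices $i(1),\ldots,i(K)$.
\end{enumerate}
Then, for some $\nu>0$, a $C^{1,\nu}$ diffeomorphism $h$ homotopic to the identity conjugates $\al$ to an affine action. Among homeomorphisms homotopic to the identity, such a conjugacy is unique up to adding one of the finitely many fixed points of $\bar A$.
\end{Thm}

\begin{Rk}
Proposition \ref{PropTop} shows that the rotation vectors in $(2)$ and $(3)$ are defined and do not depend on the invariant measures. The density assumption in $(2)$ is condition $(\star)$ of \cite{WX}. The finite ambiguity in $h$ is unavoidable: if $\bar At=t$, then $h$ and $h+t$ conjugate $\al$ to the same affine action.
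\end{Rk}

The same argument gives the two companion results on smooth conjugacy, \cite[Theorem 1.8 and Corollary 1.10]{WX}, again for every $K\ge1$. We do not discuss the local rigidity theorem of \cite{WX}, which is a separate KAM result.

\begin{Thm}\label{Thm2}
Let $\bar A,\bar B\in\SL(2,\Z)$ have the same trace, and let $\al\colon\G_{\bar B,K}\to\Diff^r(\T^2)$, $r>1$, be an action in which $\al(g_0)$ is Anosov and homotopic to $\bar A$. Assume $(2)$ and $(3)$ above, with sublinear oscillation in place of $c$-slow oscillation. Then the conclusion of Theorem \ref{ThmMain} holds, and $h$ is $C^{r-\eps}$ for every $\eps>0$.
\end{Thm}

\begin{Cor}\label{Cor3}
In Theorem \ref{ThmMain}, let $N=3$ and $r>3$, and let $\mathcal O$ be small enough. Then $h$ is $C^{r-3-\eps}$ for every $\eps>0$. It is $C^{r-\eps}$ unless $r\in(\kappa,\kappa+3)$, where $\kappa$ is an integer determined by $\bar A$.
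\end{Cor}

All three statements follow from a criterion that involves only two diffeomorphisms. Simple Mather spectrum, recalled in Definition \ref{DefMather}, holds near the matrix $\bar A$ of Theorem \ref{ThmMain} and for all Anosov diffeomorphisms of $\T^2$.

\begin{Thm}\label{ThmOne}
Let $A$ be a $C^r$ Anosov diffeomorphism of $\T^N$, $r>1$, with simple Mather spectrum. Let $h$ be a homeomorphism homotopic to the identity that conjugates $A$ to a hyperbolic automorphism, $hA=\bar Ah$. If $x\mapsto h^{-1}(h(x)+\rho)$ is a $C^1$ diffeomorphism for one $\rho\in\cD$, then $h$ and $h^{-1}$ are $C^{1,\nu}$ for some $\nu>0$.
\end{Thm}

\subsection{Earlier work and the method}
The proof in \cite{WX} develops a version of Herman's theory of circle diffeomorphisms \cite{H} along one-dimensional foliations. It controls the leafwise derivatives of the whole abelian subgroup by means of Pesin theory, a quantitative Kronecker theorem and a dyadic decomposition. This is where $K$ must be large. It then treats the foliations one at a time, using results of Gogolev \cite{G1} and Gogolev--Kalinin--Sadovskaya \cite{GKS}, and assembles them with Journ\'e's theorem \cite{J}.

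On $\T^2$, Hurtado and Xue \cite{HX} later used SRB measures to treat $K=1$ and $r\geq2$, for an implicit full measure set of rotation matrices and with no oscillation assumption. They also treat volume-preserving actions in higher dimensions whose translations lie along eigendirections. Dong and Shi \cite{DS} prove rigidity of locally free $\Z\ltimes\R$ actions on $\T^2$.

Our proof looks only at $T=h^{-1}(h+\rho)$ and its conjugates $A^nTA^{-n}$. These correspond under $h$ to translations, so they are equicontinuous and cannot stretch short curves very far in one direction. This forces $DT$ to be triangular on the unstable bundle, and forces the expansion rates of $A$ to be cohomologous to constants. As $n\to\infty$ the off-diagonal terms die out, while $A^nTA^{-n}$ accumulates on every map $h^{-1}(h+t)$. Averaging over $t$ then gives the partial derivatives of $h^{-1}$. We need no Diophantine estimate, Pesin theory, intermediate foliations or Journ\'e theorem.

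Several devices are borrowed. Magnifying a differentiable map by expanding dynamics, with distortion control, is classical; see for example Shub--Sullivan \cite{SS}. A related distortion argument compares periodic multipliers in \cite{DS}. Rescaling by a solution of the Liv\v sic equation is standard in periodic data rigidity \cite{LMM,G1}. The final average is a continuous form of Herman's averaging formula, which also appears in \cite[Section 4.1]{WX}. Section \ref{SConj} follows the topological argument of \cite{WX}, with displacement vectors in place of Fourier coefficients.

Section \ref{SConj} linearizes the action topologically, and Section \ref{SHyp} lists the facts we need from hyperbolic dynamics. Theorem \ref{ThmOne} is proved in Section \ref{SReg}. The remaining statements are deduced in Section \ref{SProofs}.

\section{The common topological conjugacy}\label{SConj}

In this section we show that the conjugacy of the Anosov element linearizes the whole action. That conjugacy comes from the following theorem.

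\begin{Thm}[Franks \cite{Fr}, Manning \cite{Ma}]\label{ThmFranks}
If an Anosov diffeomorphism $A$ of $\T^N$ is homotopic to the automorphism $\bar A$, then $\bar A$ is hyperbolic and $hA=\bar Ah$ for some homeomorphism $h$ homotopic to the identity.
\end{Thm}

\begin{Prop}\label{PropTop}
Let $\al$ be an action of $\G_{\bar B,K}$ in which $A=\al(g_0)$ is Anosov and homotopic to a matrix $\bar A$ with simple real spectrum. Let $h$ be given by Theorem \ref{ThmFranks}, and assume the oscillation hypothesis of Theorem \ref{ThmMain} or of Theorem \ref{Thm2}.
\begin{enumerate}
\item The maps $h\al(g_{i,1})h^{-1}$ are translations. If they generate a dense group of translations, then all the maps $h\al(g_{i,k})h^{-1}$ are translations.
\item If $hTh^{-1}$ is the translation by $t$, then $t$ is the rotation vector of $T$ for every invariant probability measure.
\item Any other conjugacy as in Theorem \ref{ThmFranks} equals $h+t$, where $\bar At=t$.
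\end{enumerate}
\end{Prop}

\begin{proof}
We first observe that a homeomorphism $R$ homotopic to the identity is a translation if
\begin{equation}\label{EqOsc}
\Osc(\bar A^nR\bar A^{-n})=o\big(\lambda_\pm^{|n|}\big)\quad\text{as }n\to\pm\infty.
\end{equation}
Indeed, let $w$ be the difference of two values of $\tilde R-\id$. Then $\bar A^nw$ is the difference of two values of $\bar A^n\tilde R\bar A^{-n}-\id$, so $\|\bar A^nw\|=o(\lambda_\pm^{|n|})$. Hence the unstable and stable components of $w$ both vanish.

Write a lift of $h$ as $\id+g$, with $g$ periodic. For $p\in\Z^N$, put $T^p=\prod_i\al(g_{i,1})^{p_i}$ and $R^p=hT^ph^{-1}$. By \eqref{EqRel},
\[\Osc(\bar A^nR^p\bar A^{-n})=\Osc(R^{\bar B^np})\leq\Osc(T^{\bar B^np})+4\|g\|_{C^0}.\]
In the $c$-slow case the right side is $O(1+\|\bar B^np\|^c)$, and \eqref{Eqc} gives \eqref{EqOsc}. In the case of Theorem \ref{Thm2}, the matrices $\bar A$ and $\bar B$ have the same eigenvalues. Thus $\|\bar B^np\|=O(\lambda_\pm^{|n|})$, and sublinearity gives \eqref{EqOsc}. So each $R^p$ is a translation.

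If these translations are dense, then $R=h\al(g_{i,k})h^{-1}$ commutes with all translations, by continuity. Hence $R(t)=R(0)+t$, which proves (1).

For (2), integrate the identity $\tilde Tx-x=t+g(x)-g(Tx)$, which holds for suitable lifts. For (3), let $h'$ be another conjugacy. Then $R=h'h^{-1}$ commutes with $\bar A$, so it satisfies \eqref{EqOsc}. It is therefore a translation, necessarily by a fixed point of $\bar A$.
\end{proof}

\section{Preliminaries: hyperbolic dynamics}\label{SHyp}

We give $\T^N$ the flat metric and identify its tangent spaces with $\R^N$.

\begin{Def}\label{DefMather}
An Anosov diffeomorphism $A$ of $\T^N$ has \emph{simple Mather spectrum} if the tangent bundle is a sum $E_1\oplus\cdots\oplus E_N$ of continuous $DA$-invariant line bundles such that
\[C^{-1}\underline\mu_j^{\,n}\|v\|\leq\|DA^nv\|\leq C\,\overline\mu_j^{\,n}\|v\|,\qquad v\in E_j,\ n\geq0.\]
Here $C\geq1$, $0<\underline\mu_1\leq\overline\mu_1<\cdots<\underline\mu_N\leq\overline\mu_N$, and no interval $[\underline\mu_j,\overline\mu_j]$ contains $1$. We call $j$ \emph{unstable} if $\underline\mu_j>1$. The unstable bundle $E^u$ is the sum of the corresponding $E_j$.
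\end{Def}

We use three classical results.

\begin{Prop}[\cite{BP}; see also {\cite[Chapters 2 and 3]{P}} and \cite{Br}]\label{PropSplit}
Simple Mather spectrum is a $C^1$ open condition. If $A$ has simple Mather spectrum and is $C^r$ with $r>1$, then the bundles $E_j$ are H\"older continuous.
\end{Prop}

\begin{Prop}[Unstable manifold theorem, {\cite[Section 6.4]{KH}}]\label{PropWu}
Let $A$ be Anosov. For all small $\eps>0$, the set
\[W^u_\eps(x)=\{y:\ d(A^{-n}x,A^{-n}y)\leq\eps\text{ for all }n\geq0\}\]
coincides near $x$ with a $C^1$ submanifold whose tangent space at $x$ is $E^u(x)$.
\end{Prop}

\begin{Thm}[Liv\v sic, {\cite[Theorem 19.2.1]{KH}}]\label{ThmLivsic}
Let $A$ be a transitive Anosov diffeomorphism, and let $\psi$ be a real H\"older function whose sum over each periodic orbit is zero. Then $\psi=\varphi\circ A-\varphi$ for some H\"older function $\varphi$.
\end{Thm}

We also use Peano's theorem: a continuous vector field on $\T^N$ has an integral curve through each point, defined for all time. Uniqueness of such curves is never needed.

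\section{Regularity with the help of a single translation}\label{SReg}

In this section $A$, $h$ and $\rho$ are as in Theorem \ref{ThmOne}, and $u\colon\R^N\to\R^N$ is a lift of $h^{-1}$. Thus $u-\id$ is periodic.

\subsection{Organization of the proof of Theorem \ref{ThmOne}}
We compute the partial derivatives of $u$.

\begin{Prop}\label{PropMain}
For each $j$ there are a nowhere vanishing H\"older section $X_j$ of $E_j$ and a vector $v_j\in\R^N$ such that
\[\frac{d}{ds}\,u(t+sv_j)=X_j\big(u(t+sv_j)\big)\qquad\text{for all }t\in\R^N,\ s\in\R.\]
\end{Prop}

\begin{proof}[Proof of Theorem \ref{ThmOne}, assuming Proposition \ref{PropMain}]
Let $V$ and $X(x)$ be the matrices with columns $v_j$ and $X_j(x)$. The map $F=u\circ V$ has continuous partial derivatives, so it is $C^1$, and $DF=X\circ F$ is invertible. Since $F$ is constant on $\ker V$, the matrix $V$ is invertible too. Hence the homeomorphism $u=F\circ V^{-1}$ is a $C^1$ diffeomorphism. The derivatives $Du=(X\circ u)V^{-1}$ and $Dh=VX^{-1}$ are H\"older.
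\end{proof}

The hypotheses of Theorem \ref{ThmOne} are unchanged when $A$ is replaced by $A^{-1}$, so it suffices to prove Proposition \ref{PropMain} for unstable $j$.

We may also assume that all the $E_i$ are orientable. Indeed, they become so on the cover $\R^N/2\Z^N$, to which we lift $h$, $\rho$ and $A=h^{-1}\bar Ah$. The closure of either half-orbit of the lifted $\rho$ projects onto $\T^N$. It therefore has positive measure, and by ergodicity it is the whole cover.

\subsection{Elliptic dynamics under conjugation by $A$}
For $t\in\T^N$, put $T_t(x)=h^{-1}(h(x)+t)$. This is uniformly continuous in $(t,x)$, so the family $\{T_t\}$ is equicontinuous and depends continuously on $t$ in the uniform topology.

Choose H\"older unit vector fields $e_i$ spanning the $E_i$, and write
\[DA\,e_i=a_i\cdot(e_i\circ A),\qquad a_i^{(n)}=\prod_{k=0}^{n-1}a_i\circ A^k.\]
Each $a_i$ is H\"older and nowhere zero, hence of constant sign. By Definition \ref{DefMather},
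\begin{equation}\label{EqGap}
\sup_{x,y}\big|a_i^{(n)}(x)/a_j^{(n)}(y)\big|\to0\quad\text{as }n\to\infty,\qquad\text{if }i<j.
\end{equation}
We also have the usual distortion bound. If $A^ny$ and $A^nz$ are joined by a curve of length at most $1$ tangent to $E^u$, then $d(A^ky,A^kz)$ is exponentially small in $n-k$ for $0\le k\le n$. Summing the H\"older estimate for $\log|a_j|$ over $k$ gives
\begin{equation}\label{EqDist}
C^{-1}\leq a_j^{(n)}(y)/a_j^{(n)}(z)\leq C,
\end{equation}
with $C$ independent of $n$, $y$ and $z$.

Now suppose that $T=T_t$ is a $C^1$ diffeomorphism. Define continuous functions $b_{ij}$ and diffeomorphisms $S_n$ by
\[DT\,e_j=\sum_ib_{ij}\cdot(e_i\circ T),\qquad S_n=A^nTA^{-n}=T_{\bar A^nt}.\]
For $n\geq0$ the chain rule gives
\begin{equation}\label{EqChain}
D_xS_n\,e_j(x)=\sum_i\frac{a_i^{(n)}(Ty)}{a_j^{(n)}(y)}\,b_{ij}(y)\,e_i(S_nx),\qquad y=A^{-n}x.
\end{equation}

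\begin{Lm}\label{LmKey}
Let $T=T_t$ be a $C^1$ diffeomorphism, and let $j$ be unstable. Then
\begin{enumerate}
\item $b_{ij}\equiv0$ for all $i>j$;
\item $\sup_{n\geq0}\ a_j^{(n)}(Tz)/a_j^{(n)}(z)<\infty$ for every $z\in\T^N$.
\end{enumerate}
\end{Lm}

\begin{proof}
Choose $\eps\in(0,1/4)$ such that $\|e_i(x)-e_i(y)\|\leq1/4$ for all $i$ whenever $d(x,y)\leq\eps$. By equicontinuity, there is $\delta\in(0,1)$ such that $d(x,y)\le\delta$ implies $d(S_nx,S_ny)\le\eps$ for all $n\in\Z$. We take $\eps$ and $\delta$ small enough for Proposition \ref{PropWu}. Since $A^{-n}T=S_{-n}A^{-n}$, we have $T(W^u_\delta(x))\subset W^u_\eps(Tx)$. Hence $DT$ preserves $E^u$.

\smallskip
{\bf Step 1: a length bound.}
Let $m$ be the largest index with $b_{mj}\not\equiv0$, and fix any $z$ with $b_{mj}(z)\neq0$. Let $\gamma_n\colon[0,\delta]\to\T^N$ be an integral curve of $e_j$ starting at $A^nz$, and put
\[y_n=A^{-n}\circ\gamma_n,\qquad\sigma_n=S_n\circ\gamma_n.\]
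Since $j$ is unstable, $y_n\to z$ uniformly, so $b_{mj}(y_n)\to b_{mj}(z)\neq0$. By \eqref{EqGap}, the term $i=m$ dominates the sum \eqref{EqChain}. That is, uniformly on $[0,\delta]$,
\[\sigma_n'=q_n\cdot\big(e_m(\sigma_n)+o(1)\big),\qquad\text{where}\quad q_n=\frac{a_m^{(n)}(Ty_n)}{a_j^{(n)}(y_n)}\,b_{mj}(y_n).\]
The curve $\sigma_n$ stays in the Euclidean ball of radius $\eps$ about $\sigma_n(0)$. So for large $n$ the vector in parentheses lies within $1/2$ of the unit vector $e_m(\sigma_n(0))$, and $q_n$ has constant sign. Taking the inner product with this unit vector and integrating, we get
\begin{equation}\label{EqLength}
\int_0^\delta|q_n|\,ds\leq2\eps,\qquad\text{and hence}\qquad\mathrm{length}(\sigma_n)\leq3\eps<1.
\end{equation}

\smallskip
{\bf Step 2: triangularity.}
If $m>j$, then $|q_n|\to\infty$ uniformly by \eqref{EqGap}, which contradicts \eqref{EqLength}. This proves (1) for every unstable $j$. The isomorphism $D_xT\colon E^u(x)\to E^u(Tx)$ is thus triangular at every $x$, so its diagonal entries $b_{jj}$ never vanish. Consequently $m=j$, and Step 1 applies to every point $z$.

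\smallskip
{\bf Step 3: distortion.}
For large $n$, the curves $\gamma_n$ and $\sigma_n$ are tangent to $E^u$ and have length at most $1$. So \eqref{EqDist} applies to the pair $y_n(s),z$ and to the pair $Ty_n(s),Tz$. For large $n$ and all $s\in[0,\delta]$, this gives
\[|q_n(s)|\geq\frac{|b_{jj}(z)|}{2C^2}\cdot\frac{a_j^{(n)}(Tz)}{a_j^{(n)}(z)}.\]
Now (2) follows from \eqref{EqLength}.
\end{proof}

\subsection{Proof of Proposition \ref{PropMain}}
Let $j$ be unstable. Take $T=T_\rho$, and let $x_0=h^{-1}(0)$. Then $x_0$ is fixed by $A$, and $Tx_0=h^{-1}(\rho)$ has a dense forward $A$-orbit.

\smallskip
{\bf Step 1: making the expansion rate constant.}
Put $\psi=\log(a_j/a_j(x_0))$. Apply Lemma \ref{LmKey}(2) to $T$ at $x_0$, and to $T^{-1}=T_{-\rho}$ at $Tx_0$. Together these give a constant $M$ such that
\[\Big|\sum_{k=0}^{n-1}\psi(A^kTx_0)\Big|=\bigg|\log\frac{a_j^{(n)}(Tx_0)}{a_j^{(n)}(x_0)}\bigg|\leq M\qquad\text{for all }n\ge0.\]
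Every Birkhoff sum of $\psi$ is then bounded in absolute value by $2M$ on the forward orbit of $Tx_0$, and so everywhere by continuity. In particular, $\psi$ sums to zero over each periodic orbit. Theorem \ref{ThmLivsic} gives $\psi=\varphi\circ A-\varphi$ with $\varphi$ H\"older. The H\"older field $X_j=\exp(\varphi)\,e_j$ satisfies
\[DA\,X_j=a_j(x_0)\cdot(X_j\circ A).\]
From now on we use $X_j$ in place of $e_j$ in our frame, and redefine $a_j$ and the coefficients of $DT$ accordingly. Then $a_j$ is constant, while \eqref{EqGap}, \eqref{EqChain} and Lemma \ref{LmKey}(1) remain true.

\smallskip
{\bf Step 2: passing to all translations.}
Let $\gamma\colon\R\to\T^N$ be an integral curve of $X_j$ with $\gamma(0)=x_0$. In \eqref{EqChain}, the terms with $i>j$ vanish and those with $i<j$ tend to zero uniformly. The ratio in the term $i=j$ equals $1$. Moreover, $A^{-n}\circ\gamma\to x_0$ locally uniformly. Therefore, locally uniformly on $\R$,
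\[(S_n\circ\gamma)'=b\,X_j(S_n\circ\gamma)+o(1),\qquad\text{where }b=b_{jj}(x_0).\]
Given $t\in\T^N$, choose $n_k\to\infty$ with $\bar A^{n_k}\rho\to t$. Then $S_{n_k}\to T_t$ uniformly, so the curves $S_{n_k}\circ\gamma$ converge locally uniformly together with their derivatives. It follows that $T_t\circ\gamma$ is $C^1$, with derivative $b\,X_j(T_t\circ\gamma)$. The case $t=0$ shows that $b=1$. Thus \emph{$T_t\circ\gamma$ is an integral curve of $X_j$ for every $t$.}

\smallskip
{\bf Step 3: averaging.}
Let $\xi\colon\R\to\R^N$ be the lift of $h\circ\gamma$ with $\xi(0)=0$. For $t\in\R^N$, the curve $s\mapsto u(t+\xi(s))$ is a lift of $T_t\circ\gamma$. By Step 2,
\begin{equation}\label{EqInt}
u(t+\xi(s))-u(t)=\int_0^sX_j\big(u(t+\xi(\tau))\big)\,d\tau.
\end{equation}
Integrate over $t\in[0,1]^N$. Since $u-\id$ and $X_j\circ u$ are periodic, the result is
\[\xi(s)=sv_j,\qquad\text{where}\quad v_j=\int_{[0,1]^N}X_j(u(t))\,dt.\]
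Substituting this into \eqref{EqInt} proves Proposition \ref{PropMain}, and with it Theorem \ref{ThmOne}.\qed

\section{Proofs of the rigidity theorems}\label{SProofs}

\subsection{Proof of Theorem \ref{ThmMain}}
Let $\mathcal O$ be the set of all Anosov diffeomorphisms homotopic to $\bar A$ that have simple Mather spectrum. It contains $\bar A$, and it is $C^1$ open by Proposition \ref{PropSplit}.

Given $\al$, let $h$ be the conjugacy of Theorem \ref{ThmFranks} for $A=\al(g_0)$. By Proposition \ref{PropTop},
\[\al(g_{i,k})(x)=h^{-1}(h(x)+\rho_{i,k})\qquad\text{for all }i,k.\]
So $h$ conjugates $\al$ to an affine action, and the same proposition gives the uniqueness statement. By hypothesis (3), some $\rho_{i,k}$ lies in $\cD$. Since $\al(g_{i,k})$ is a $C^1$ diffeomorphism, Theorem \ref{ThmOne} shows that $h$ is a $C^{1,\nu}$ diffeomorphism.\qed

\subsection{Proofs of Theorem \ref{Thm2} and Corollary \ref{Cor3}}
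To pass from $C^{1,\nu}$ to higher regularity, we quote the same two results as \cite{WX}. We state them for $C^1$ conjugacies, which automatically match periodic data. They play no role in Theorem \ref{ThmMain}.

\begin{Thm}\label{ThmBoot}
Let $A$ be a $C^r$ Anosov diffeomorphism of $\T^N$, and let $h$ be a $C^1$ diffeomorphism homotopic to the identity with $hA=\bar Ah$.
\begin{enumerate}
\item \textup{(\cite{LMM,Ll}; see \cite[Section 1.1]{G1}.)} If $N=2$ and $r>1$, then $h$ is $C^{r-\eps}$ for every $\eps>0$.
\item \textup{(\cite[Addendum 1.2]{G2}.)} If $N=3$, $r>3$, $\bar A$ has real spectrum and $A$ is sufficiently $C^1$ close to $\bar A$, then $h$ is $C^{r-3-\eps}$ for every $\eps>0$. There is an integer $\kappa=\kappa(\bar A)$ such that $h$ is $C^{r-\eps}$ when $r\notin(\kappa,\kappa+3)$.
\end{enumerate}
\end{Thm}

Every Anosov diffeomorphism of $\T^2$ has simple Mather spectrum, with $E_1=E^s$ and $E_2=E^u$, and its linear part has simple real spectrum. The proof of Theorem \ref{ThmMain} therefore applies in the setting of Theorem \ref{Thm2}, and Theorem \ref{ThmBoot}(1) gives the stated regularity. Corollary \ref{Cor3} follows from Theorems \ref{ThmMain} and \ref{ThmBoot}(2).\qed

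\end{document}
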